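\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The maximum principle with critical drift]{The maximum principle for linear elliptic equations with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximum principles of Aleksandrov type for linear elliptic operators in $\R^n$ whose principal coefficient matrix lies in the dual of the G\aa rding cone $\Gamma_k$, for every $k<n$. For data in $L^q$ with $q>\max\{k,n/2\}$, a drift in $L^n$ suffices. At the endpoint $q=k>n/2$ this is false, and the optimal Lorentz space for the drift is $L^{n,k}$. This improves a theorem of Trudinger, which requires $k\ge n/2$ and a drift in $L^p$ with $p>n$. The proof applies to any orthogonally invariant class of coefficients for which a drift-free estimate is known. In particular, the recently established Pucci conjecture extends to drifts in $L^n$, with the same range of exponents. We also treat unbounded domains and local estimates.
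\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open set in $\R^n$, $n\ge2$, and let
\begin{equation}\label{L}
Lu=\A\cdot D^2u+b\cdot Du=a^{ij}D_{ij}u+b_iD_iu
\end{equation}
be an operator with measurable coefficients, the matrix $\A$ being symmetric and positive definite. We determine how much integrability of the drift $b$ is needed to bound the maximum of $u$ by an $L^q$ norm of $(Lu)^-$, when $q$ is allowed to be less than $n$.

Ellipticity will be measured as in Kuo and Trudinger \cite{KT}. For $X$ in the space $\mathbb S^n$ of symmetric matrices, let $S_j(X)$ be the $j$-th elementary symmetric function of its eigenvalues, and put
$$\Gamma_k=\{X\in\mathbb S^n\mid S_j(X)>0,\ j=1,\dots,k\},\qquad \rho_k=\Big\{S_k\Big/\binom nk\Big\}^{1/k}.$$
The dual function and the dual cone are
\begin{equation}\label{dual}
\rho_k^*(A)=\inf\Big\{\frac{A\cdot X}n\ \Big|\ X\in\Gamma_k,\ \rho_k(X)\ge1\Big\},\qquad \Gamma_k^*=\{\rho_k^*>0\}.
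\end{equation}
These agree with the definitions through eigenvalues in \cite{T24}, because of the trace inequality
\begin{equation}\label{trace}
A\cdot X\ge\sum\lambda_i\mu_i,
\end{equation}
in which $\lambda_1\ge\dots\ge\lambda_n$ and $\mu_1\le\dots\le\mu_n$ are the eigenvalues of $A$ and $X$. For $\A(\Omega)\subset\Gamma_k^*$ we write
\begin{equation}\label{normalised}
\hat b=\frac{|b|}{\rho_k^*(\A)},\qquad f=\frac{(Lu)^-}{\rho_k^*(\A)},\qquad \mathcal T=\frac{\tr\A}{\rho_k^*(\A)}.
\end{equation}

When $k=n$ we have $\rho_n^*=\det^{1/n}$, and Aleksandrov's maximum principle \cite{A}, \cite[Theorem 9.1]{GT} bounds $\sup_\Omega u-\sup_{\partial\Omega}u$ by a multiple of $\|f\|_n$, provided $\hat b\in L^n$. For $b=0$, Kuo and Trudinger \cite{KT} replaced $\|f\|_n$ by $\|f\|_q$, with $q\ge k$ and $q>n/2$. Trudinger \cite[Theorem 1.1]{T24} then admitted drifts with $\hat b\in L^p$, $p>n$, for $k\ge n/2$. For $k<n/2$ he used a different subcritical condition, which involves the least eigenvalue of $\A$. For uniformly elliptic operators, Krylov \cite{Kr} and Jung and Woo \cite{JW} allow $b\in L^n$ when $q$ is sufficiently close to $n$. The sharp range of $q$ for such operators was recently found by Chen, Trudinger and Wang \cite{CTW}, whose extension to first order terms requires $b\in L^{2q}$, with $2q>n$.

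Our main theorem reaches the critical exponent $p=n$ for all $k$. We denote by $h^*$ the decreasing rearrangement of $|h|$ and use the Lorentz quasi-norms
$$\|h\|_{p,s}=\Big(\int_0^\infty\big(t^{1/p}h^*(t)\big)^s\,\frac{dt}t\Big)^{1/s},\qquad \|h\|_{p,\infty}=\sup_{t>0}t^{1/p}h^*(t).$$
The spaces $L^{p,s}$ increase with $s$, and $\|h\|_{p,p}=\|h\|_p$. The exponent $q$ is always finite.

\begin{Theorem}\label{T1}
Let $\Omega$ be bounded, $1\le k<n$ and $\A(\Omega)\subset\Gamma_k^*$. Suppose that either
\begin{itemize}
\item[(i)] $q>\max\{k,n/2\}$ and $\Theta:=\|\hat b\|_{n,s}^s<\infty$ for some $s\in[n,\infty)$, or
\item[(ii)] $q=k>n/2$ and $\Theta:=\|\hat b\|_n^n+\|\hat b\|_{n,k}^k<\infty$.
\end{itemize}
Then every $u\in W^{2,q}_{loc}(\Omega)\cap C^0(\bar\Omega)$ satisfies
\begin{equation}\label{main}
\sup_\Omega u\le\sup_{\partial\Omega}u+Ce^{C\Theta}(\diam\Omega)^{2-n/q}\|f\|_{q}.
\end{equation}
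If $k<n/2$, we have moreover
\begin{equation}\label{main2}
\sup_\Omega u\le\sup_{\partial\Omega}u+Ce^{C\Theta}\|f\|_{n/2,1}.
\end{equation}
The constant $C$ depends only on $n,k,q$ and, in case {\rm(i)}, on $s$.
\end{Theorem}

The choice $s=n$ in (i) is the condition $\hat b\in L^n$. Since $\|\hat b\|_{n,s}\le C(\diam\Omega)^{1-n/p}\|\hat b\|_p$ for $p>n$ and $s\ge1$, the theorem contains the cases $k<n$ of \cite[Theorem 1.1]{T24}. Putting $k=n$ in (ii) gives the statement of Aleksandrov's theorem.

Very little of the structure of $\Gamma_k^*$ enters the proof. Call a non-empty set $\K$ of positive definite matrices an \emph{invariant class} if $O\K O^T=\K$ for all orthogonal $O$, and put
$$F(X)=\inf_{A\in\K}A\cdot X\in[-\infty,\infty).$$
We consider, for a real exponent $\kappa$, the drift-free estimate
\begin{equation}\label{P}
\int_{B_1}z^+\le C_0\|F^+(-D^2z)\|_{L^\kappa(B_1)}\quad\text{for all }z\in C^\infty(\bar B_1)\text{ with }z\le0\text{ on }\partial B_1.
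\end{equation}
It holds whenever the $L^\kappa$ maximum principle holds uniformly for the operators $\A\cdot D^2$ with $\A(B_1)\subset\K$. Indeed, for any $\eta>0$ a countable dense subset of $\K$ furnishes a measurable $\A$ with $-\A\cdot D^2z\le F^+(-D^2z)+\eta$.

\begin{Theorem}\label{T2}
Let $\K$ be an invariant class satisfying \eqref{P} for some $\kappa\in[1,n)$. Then Theorem \ref{T1} holds for operators with $\A(\Omega)\subset\K$, with $\kappa$ in place of $k$ and with $\hat b=|b|$, $f=(Lu)^-$. The constant $C$ depends additionally on $\K$.
\end{Theorem}

In the setting of Theorem \ref{T2} we write $\mathcal T=\tr\A$. Both theorems have a version for unbounded domains, corresponding to \cite[Theorem 1.2]{T24}.

\begin{Corollary}\label{C1}
In Theorems \ref{T1} and \ref{T2}, let $\Omega$ be possibly unbounded, $u$ bounded above and $\mathcal T\in L^q(\Omega)$. Then \eqref{main} holds with $\diam\Omega$ replaced by $\|\mathcal T\|_q^{q/n}$.
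\end{Corollary}

The exponents in Theorem \ref{T1} cannot be improved.

\begin{Theorem}\label{T3}
Let $1\le k<n$, $q\ge1$ and $1\le s\le\infty$. Let $\mathcal C(T)\le\infty$ be the least constant such that $\sup_{B_1}u\le\sup_{\partial B_1}u+\mathcal C(T)\|f\|_q$ for all $u\in C^{1,1}(\bar B_1)$ and all operators with $\A(B_1)\subset\Gamma_k^*$ and $\|\hat b\|_{n,s}\le T$.
\begin{itemize}
\item[(a)] $\mathcal C(T)$ is finite for every $T$ if and only if either $q>\max\{k,n/2\}$ and $s<\infty$, or $q=k>n/2$ and $s\le k$.
\item[(b)] If $q=k$ and $s>k$, in particular if $s=n$, then $\mathcal C(T)=\infty$ for every $T>0$.
\item[(c)] If $s<\infty$, there is $c>0$ such that $\mathcal C(T)\ge\exp(cT^s)$ for large $T$.
\end{itemize}
\end{Theorem}

Thus the growth of the constant in case (i) is optimal, and the power $k$ in case (ii) cannot be lowered. We do not know whether the term $\|\hat b\|_n^n$ can be omitted in case (ii). In particular we do not recover the explicit form of the constant stated for $p>n$ in \cite[(2.10)]{T24}.

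The proof combines a scale invariant gradient estimate for envelopes, proved in Section 2, with the subdivision of contact sets due to Pucci \cite{P2}, which was adapted to $k$-convex envelopes in \cite{T24}. For the $k$-Hessian operator, related pointwise gradient estimates by Wolff potentials were recently proved by He \cite{He} and by Liu, Ma and Zang \cite{LMZ}. We do not use their theorems, but Lemma \ref{Lip} follows their two-point argument. Local estimates are treated in Section 5, and the Pucci conjecture with drift in $L^n$ in Section 6.

\section{Gradient estimates}

In this section $\K$ and $\kappa$ are as in Theorem \ref{T2}, and constants $C$ depend only on $n,\kappa$ and $\K$. We write $(h)_B$ for the mean value of $h$ over a ball $B$.

The function $F$ is upper semicontinuous, superadditive and positively homogeneous, and $F^+(X)\le C|X|$. Let $\Sigma$ be the closure of $\{A/\tr A\mid A\in\K\}$, which is compact, and define
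$$\gamma(X)=\min_{A\in\Sigma}A\cdot X,\qquad
G(X)=\begin{cases}F(X)&\text{if }\gamma(X)>0,\\ 0&\text{otherwise.}\end{cases}$$
Then $\gamma$ is continuous, monotone, superadditive and orthogonally invariant, and $\gamma(X+tI)=\gamma(X)+t$. Also $\gamma(X)\ge0$ if and only if $F(X)\ge0$. Hence $0\le G\le F^+$ and
\begin{equation}\label{mono}
G(X)\le G(X+Y)\qquad\text{whenever }\gamma(Y)\ge0.
\end{equation}

We use \eqref{P} in the following form. If $z$ is $C^{1,1}$ near the closure of a ball $B$ of radius $r$, and $z\le0$ on $\partial B$, then
\begin{equation}\label{P'}
(z^+)_B\le Cr^2\big(G(-D^2z)^\kappa\big)_B^{1/\kappa}.
\end{equation}
To see this, scale to $B=B_1$ and apply \eqref{P} to $z_j-\sup_B|z_j-z|+\eta(|x|^2-1)$, where the $z_j$ are mollifications of $z$ and $\eta>0$. The Hessians $D^2z_j$ are bounded and converge a.e., so that
$$\limsup_{j\to\infty}F^+(-D^2z_j-2\eta I)\le F^+(-D^2z-2\eta I)\le G(-D^2z)\quad\text{a.e.}$$
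Now use Fatou's lemma and let $\eta\to0$.

A continuous function $v$ on $\R^n$ is called \emph{admissible} if $A\cdot D^2v\ge0$ in the sense of distributions for each constant matrix $A\in\K$. For a given $A$ this is subharmonicity after a linear change of variables. Thus admissibility is a local property, and the supremum of a family of admissible functions is admissible if it is continuous. Averaging over the orthogonal group shows that admissible functions are subharmonic.

Let $\mathcal O$ be the set of Lipschitz functions $\psi$ on $\R^n$ which are bounded below and satisfy $D^2\psi\le HI$, as distributions, for some constant $H$. The \emph{envelope} $\mathcal E\psi$ is the supremum of the admissible functions lying below $\psi$. Its regularity follows from a translation argument of the kind used by Bedford and Taylor \cite{BT}.

\begin{Lemma}\label{env}
If $\psi\in\mathcal O$, then $v=\mathcal E\psi$ is admissible and belongs to $\mathcal O\cap C^{1,1}$. Moreover $\gamma(D^2v)\ge0$ a.e., with equality a.e.\ in $\{v<\psi\}$.
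\end{Lemma}

\begin{proof}
Clearly $v\ge\inf\psi$. Let $H$ also bound $|D\psi|$. If $\varphi$ is an admissible minorant of $\psi$, so is $\varphi(\cdot+y)-H|y|$. Hence $v$ is Lipschitz, and therefore admissible. The function $\frac12\{v(\cdot+y)+v(\cdot-y)-H|y|^2\}$ is also an admissible minorant, so it lies below $v$. This gives $D^2v\le HI$. Since $\Delta v\ge0$, the Hessian is bounded, and then $\gamma(D^2v)\ge0$ a.e.

Suppose that $v$ has a second order Taylor polynomial $P$ at a point $x_0$, with $v(x_0)<\psi(x_0)$ and $\gamma(D^2P)=4\eta>0$. The polynomial
\begin{equation}\label{bump}
P_r=P-2\eta|x-x_0|^2+\eta r^2
\end{equation}
is admissible. For small $r$ it is less than $\psi$ in $B_r(x_0)$ and less than $v$ on $\partial B_r(x_0)$. Replacing $v$ by $\max\{v,P_r\}$ in this ball produces an admissible minorant exceeding $v$ at $x_0$, which is impossible.
\end{proof}

Next we need an interior gradient bound for the homogeneous equation. For the cones $\Gamma_k$ it goes back to Trudinger \cite{T97}. We use the method of Ishii and Lions \cite{IL}, with a reflection as in \cite{He,LMZ}. The inequality for Newton tensors used there is replaced by a property of general invariant classes.

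\begin{Lemma}\label{Lip}
Let $B=B_r(y)$, $h\in C^{1,1}(\bar B)$ and $\gamma(D^2h)=0$ a.e.\ in $B$. Then $|Dh(y)|\le Cr^{-1}(|h|)_B$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} We claim that there is $c_0\in(0,1]$ with the following property: if $\gamma(Z)\ge0$ and $Ze\cdot e<0$ for a unit vector $e$, then $\gamma(Z)=A\cdot Z$ for some $A\in\Sigma$ with $Ae\cdot e\ge c_0$.

Let $l$ be the least rank of a matrix in $\Sigma$. By compactness, the $l$-th largest eigenvalue is bounded below on $\Sigma$ by some $c_1>0$. We may assume that $Z=\diag(\mu_1,\dots,\mu_n)$, with $\mu_1\le\dots\le\mu_n$ and $\mu_1<0$. Testing $Z$ against a diagonal matrix in $\Sigma$ of rank $l$, with non-increasing entries, gives $\mu_l>0$ and $\mu_1+(l-1)\mu_l\ge0$. With $\sigma=e_1^2+\dots+e_l^2$ we therefore have
$$0>Ze\cdot e\ge\mu_1\sigma+\mu_l(1-\sigma)\ge\mu_l(1-l\sigma),$$
so that $\sigma>1/l$. By \eqref{trace}, the minimum defining $\gamma(Z)$ is attained at a diagonal matrix $A$ with non-increasing entries. For this matrix $Ae\cdot e\ge c_1/l$, which proves the claim.

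\emph{Step 2.} We show that
\begin{equation}\label{oscbound}
|Dh(y)|\le Cr^{-1}\osc_Bh.
\end{equation}
Normalise so that $B=B_1(0)$ and $\osc_B h\le1$. With $K=17/c_0$ and $\omega(t)=t-t^2/4$, consider on $\bar B\times\bar B$ the function
$$\Phi(x,x')=h(x)-h(x')-K\omega(|x-x'|)-|x|^2-|x'|^2.$$
It is non-positive on the diagonal and on the boundary. Suppose that it has a positive maximum at $(\bar x,\bar x')$. Let $e$ be the unit vector in the direction of $\bar x-\bar x'$, and let $J$ be the Hessian of $\omega(|\cdot|)$ at $\bar x-\bar x'$, so that $Je\cdot e=-1/2$. Jensen's lemma \cite[Lemma A.3]{CIL} provides points tending to $(\bar x,\bar x')$, in any prescribed set of full measure, at which $D^2\Phi\le o(1)I$. Since $D^2h$ is bounded, we obtain in the limit matrices $X,Y$ with $\gamma(X)=\gamma(Y)=0$ and
$$X\xi\cdot\xi-Y\xi'\cdot\xi'\le KJ(\xi-\xi')\cdot(\xi-\xi')+2|\xi|^2+2|\xi'|^2$$
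for all $\xi,\xi'\in\R^n$. Take first $(\xi,\xi')=(e,0)$, and then $\xi'=O\xi$ with $O=I-2e\otimes e$. This gives
$$Xe\cdot e\le2-K/2,\qquad X+2Ke\otimes e\le OYO+4I.$$
Step 1 applies to $Z=X+\frac K4e\otimes e$, and yields
$$4=\gamma(OYO+4I)\ge\gamma(Z)=A\cdot X+\tfrac K4Ae\cdot e\ge\tfrac{17}4,$$
a contradiction. Hence $\Phi\le0$. Taking $x'=0$ and $x\to0$ gives $|Dh(0)|\le K$.

\emph{Step 3.} Again let $B=B_1(0)$ and $h\not\equiv0$. Let $(1-|x|)^n|h(x)|$ attain its maximum $M$ at $x_0$, and put $\rho=(1-|x_0|)/2$. Then $|h|\le2^n|h(x_0)|$ in $B_\rho(x_0)$. By \eqref{oscbound}, $|Dh|\le C|h(x_0)|/\rho$ in $B_{\rho/2}(x_0)$, so that $|h|\ge|h(x_0)|/2$ in $B_{\rho/C}(x_0)$. Thus $M\le C(|h|)_B$, and the lemma follows from \eqref{oscbound} in $B_{1/2}$.
\end{proof}

For the rest of this section $v\in\mathcal O$ is admissible, so that $v=\mathcal Ev\in C^{1,1}$. We put
$$g=G(D^2v),\qquad [g]_B=|B|^{1/n}(g^\kappa)_B^{1/\kappa}.$$

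\begin{Lemma}\label{approx}
For each ball $B=B_r(y)$ there is $h\in C^{1,1}$ such that, for all $\delta>0$,
$$\sup_{B_{3r/4}(y)}|Dh|\le C\big\{(|Dv|)_B+[g]_B\big\},\qquad (|Dv-Dh|)_B\le C\big\{\delta(|Dv|)_B+\delta^{-1}[g]_B\big\}.$$
\end{Lemma}

\begin{proof}
By scaling, $B=B_1(0)$. Choose $0\le\zeta\in C_0^\infty(B_{15/16})$ with $\zeta>\osc_Bv$ in $B_{7/8}$, and set $h=\mathcal E(v+\zeta)$ and $z=h-v$. Then $0\le z\le\zeta$. As $h$ is subharmonic, $h\le\max_{\partial B}v<v+\zeta$ in $B_{7/8}$. Hence $\gamma(D^2h)=0$ a.e.\ there. By \eqref{mono}, $G(-D^2z)\le G(-D^2z+D^2h)=g$, so \eqref{P'} gives
$$\|z\|_1\le C[g]_B.$$
The first estimate now follows from Lemma \ref{Lip}, applied to $h-(v)_B$ in balls of radius $1/8$, and the Poincar\'e inequality.

For the second, note that $\int\Delta z=0$ and $(\Delta z)^-\le\Delta v$. Testing $\Delta v\ge0$ with a cut-off function, we get
$$\|\Delta z\|_1\le2\int_{B_{15/16}}\Delta v\le C(|Dv|)_B.$$
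It remains to use the inequality $\|Dz\|_1\le C(\delta\|\Delta z\|_1+\delta^{-1}\|z\|_1)$. This follows from the identity $z=e^{\delta^2\Delta}z-\int_0^{\delta^2}e^{t\Delta}\Delta z\,dt$ and the heat kernel bound $\|De^{t\Delta}\varphi\|_1\le Ct^{-1/2}\|\varphi\|_1$.
\end{proof}

To treat all cases of Theorem \ref{T2} together, we fix
$$q_0=\tfrac12\big(n+\max\{\kappa,n/2\}\big),\qquad\theta=1-\kappa/q_0\in(0,1).$$
A \emph{gauge} is a positive non-decreasing function $w$ on $(0,\infty)$ for which $t^{-\theta}w(t)$ is non-increasing. With it we associate a norm and a function,
$$\|h\|_w=\sup_{0<|E|<\infty}\Big(\frac1{w(|E|)}\int_E|h|^\kappa\Big)^{1/\kappa},\qquad W(t)=t^{1/n-1/\kappa}w(t)^{1/\kappa}.$$
Writing $\alpha=1/q_0-1/n>0$, we have
\begin{equation}\label{Wdoubling}
T^{-1}W(t)\le W(Tt)\le T^{-\alpha}W(t)\qquad\text{for }T\ge1.
\end{equation}
Let $Q_0=[-1,1)^n$. For a dyadic subcube $Q$ of $Q_0$, let $B_Q$ be the concentric ball of radius $\diam Q$, and let $B_*=B_{Q_0}$. If $Q'\subsetneq Q$, then $B_{Q'}$ lies in the concentric ball $\frac34B_Q$.

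The next proof is a good-$\lambda$ argument in the manner of Caffarelli and Peral \cite{CP}. For its use with fractional maximal functions, see \cite{Ph}.

\begin{Lemma}\label{grad}
Let $w$ be a gauge and $y>0$. If $\|g\chi_{B_*}\|_w\le y$ and $(|Dv|)_{B_*}\le yW(1)$, then
$$(\chi_{Q_0}|Dv|)^*(t)\le CyW(t)\qquad\text{for all }t>0,$$
with $C$ independent of $w$.
\end{Lemma}

\begin{proof}
By homogeneity we may take $y=1$. On $Q_0$ define
$$\mathcal N(x)=\sup_{Q\ni x}(|Dv|)_{B_Q},\qquad \mathcal G(x)=\sup_{Q\ni x}[g]_{B_Q}.$$
Then $|Dv|\le\mathcal N\le\sup|Dv|$. We first show that
\begin{equation}\label{frac}
|\{\mathcal G>W(t)\}|\le5^nt.
\end{equation}
Let $B\subset B_*$ be a ball with $[g]_B>W(t)$. Since $[g]_B\le W(|B|)$, we have $|B|<t$, and so
$$\int_Bg^\kappa>(|B|/t)^{1-\kappa/n}w(t)\ge|B|\,w(t)/t.$$
A disjoint union $E$ of such balls therefore satisfies $w(|E|)/|E|>w(t)/t$, which forces $|E|<t$. Vitali's covering lemma gives \eqref{frac}.

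Now let $\lambda\ge W(1)$ and $0<\delta<1$. The set $\{\mathcal N>\lambda\}$ is the disjoint union of the maximal cubes $Q$ with $(|Dv|)_{B_Q}>\lambda$. None of them is $Q_0$, so comparison with the parent cube gives $(|Dv|)_{B_Q}\le2^n\lambda$. Suppose that such a cube $Q$ is not contained in $\{\mathcal G>\delta^2\lambda\}$. Then $[g]_{B_Q}\le\delta^2\lambda$, and Lemma \ref{approx} provides $h$ with
$$|Dh|\le C'\lambda\ \text{ in }\tfrac34B_Q,\qquad\int_{B_Q}|Dv-Dh|\le C\delta\lambda|Q|,$$
where $C'$ is independent of $\delta$. Put $K=2^n+C'$. If $x\in Q$ and $\mathcal N(x)>K\lambda$, then $x$ lies in a cube $Q'\subsetneq Q$ with $(|Dv-Dh|)_{B_{Q'}}>\lambda$. By the weak $(1,1)$ maximal inequality, these points have measure at most $C\delta|Q|$. Summing over $Q$, we obtain
\begin{equation}\label{goodlambda}
|\{\mathcal N>K\lambda\}|\le C''\delta\,|\{\mathcal N>\lambda\}|+|\{\mathcal G>\delta^2\lambda\}|.
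\end{equation}

The number $S=\sup_t\mathcal N^*(t)/W(t)$ is finite. Fix $T\ge1$ with $KT^{-\alpha}\le1/2$, and then $\delta$ with $C''\delta T\le1/2$. For $0<t<|Q_0|$ take
$$\lambda=\max\big\{\mathcal N^*(Tt),\ \delta^{-2}W(5^{-n}t/2),\ W(1)\big\}.$$
By \eqref{frac} and \eqref{goodlambda}, $|\{\mathcal N>K\lambda\}|\le t$. Hence, by \eqref{Wdoubling},
$$\mathcal N^*(t)\le K\lambda\le\max\{S/2,C\}\,W(t),$$
and it follows that $S\le C$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

We keep the notation of Section 2, and now allow $C$ to depend also on $q$ and $s$. All cases of Theorem \ref{T2} will follow from one estimate, by suitable choices of the gauge.

\begin{Proposition}\label{key}
There is $\Lambda>0$, depending only on $n,\kappa$ and $\K$, with the following property. Let $\Omega\subset B_1$, let $u$ be smooth near $\bar\Omega$ and negative on $\partial\Omega$, and suppose that
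$$g:=G(-D^2u)\le f+|b||Du|\quad\text{a.e.\ in }\Omega.$$
Let $\varepsilon>0$ and $\beta(t)=\min\{t^{1/n}b^*(t),\varepsilon\}$. Let $w$ be a gauge such that
\begin{equation}\label{gauge}
\|f\|_w\le1,\qquad\Lambda\int_0^t\beta(\tau)^\kappa w(\tau)\,\frac{d\tau}\tau\le w(t)\quad\text{for all }t>0.
\end{equation}
Then, for $n\le s<\infty$,
\begin{equation}\label{keyest}
\sup_\Omega u\le C\exp\big(C\varepsilon^{-s}\|b\|_{n,s}^s\big)\int_0^1t^{2/n-1/\kappa}w(t)^{1/\kappa}\,\frac{dt}t.
\end{equation}
\end{Proposition}

\begin{proof}
We may assume that $M=\sup_\Omega u>0$ and $b\in L^{n,s}$.

\emph{Step 1: envelopes.} Let $R=3\sqrt n$, so that $B_*\Subset B_R$. Choose a smooth $\phi\ge0$ in $\mathcal O$ which vanishes in $B_R$ and satisfies $\phi\ge M(|x|-R)-W(1)$. For $0\le m\le M$, extend $(u-m)^+$ by zero outside $\Omega$ and put
$$\psi_m=\phi-(u-m)^+\in\mathcal O,\qquad v_m=\mathcal E\psi_m,\qquad\U_m=\{x\in\Omega\mid u\ge m,\ v_m=m-u\}.$$
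For $m<m'$ we have $0\le\psi_{m'}-\psi_m\le m'-m$, and hence
\begin{equation}\label{lipm}
0\le v_{m'}-v_m\le m'-m.
\end{equation}
It follows that the compact sets $\U_m$ decrease as $m$ increases, and that $\U_m=\bigcap_{m'<m}\U_{m'}$ for $m>0$.

Almost everywhere on $\U_m$ we have $Dv_m=-Du$ and $D^2v_m=-D^2u$. At the other points of $B_R$, either $v_m<\psi_m$ or $v_m=0$. Since $D^2v_m=0$ a.e.\ on $\{v_m=0\}$, Lemma \ref{env} gives
\begin{equation}\label{contact}
G(D^2v_m)=g\chi_{\U_m}\quad\text{a.e.\ in }B_R.
\end{equation}
Set $y(m)=1+\|g\chi_{\U_m}\|_w$, which is finite because $g$ is bounded. The convex function $M(|x|-R)-W(1)$ lies below $\psi_m$, so $v_m\ge-W(1)$ on $\partial B_R$. Also $v_m\le0$ in $B_R$. Applying \eqref{P'} to $-v_m-W(1)$, we get
\begin{equation}\label{L1}
\int_{B_R}|v_m|\le Cy(m)W(1).
\end{equation}
The interior $W^{1,1}$ estimate for subharmonic functions then gives $(|Dv_m|)_{B_*}\le Cy(m)W(1)$. By Lemma \ref{grad},
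\begin{equation}\label{gradm}
(\chi_{Q_0}|Dv_m|)^*\le C_1y(m)W,
\end{equation}
with $C_1$ depending only on $n,\kappa$ and $\K$. We take $\Lambda=(2C_1)^\kappa$.

\emph{Step 2: continuity in $m$.} The sets $\U_m$ may jump, but we claim that $g=0$ a.e.\ on $\U_m\setminus\mathcal V_m$, where $\mathcal V_m=\bigcup_{m'>m}\U_{m'}$. For $m=M$ this holds because $u$ is constant on $\U_M$. Suppose that it fails for some $m<M$. Then there is $x_0\in\U_m$ at which $\mathcal V_m$ has density zero and $v_m$ has a Taylor polynomial $P$ with $\gamma(D^2P)=4\eta>0$. Take $r$ small and then, using \eqref{lipm}, $m'>m$ so close to $m$ that $|P-v_{m'}|\le\eta r^2/2$ in $B=B_r(x_0)$. With $P_r$ as in \eqref{bump}, the function $z=P_r-v_{m'}$ is negative on $\partial B$, and $z\ge\eta r^2/4$ in $B_{r/4}(x_0)$. By \eqref{mono} and \eqref{contact}, $G(-D^2z)\le g\chi_{\mathcal V_m}$. Hence \eqref{P'} gives
$$\eta\le C\big(|\mathcal V_m\cap B|/|B|\big)^{1/\kappa}\sup g,$$
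which is false for small $r$. This proves the claim.

Consequently, for every finite absolutely continuous measure $\nu$, the function $m\mapsto\nu(\U_m\cap\{g>0\})$ is continuous on $[0,M]$ and vanishes at $M$.

\emph{Step 3: subdivision.} For $j\in\mathbb Z$ let $E_j=\{|b|>2^j\}$. Let $\mathcal J$ be the set of $j$ for which $2^j|E_j|^{1/n}>\varepsilon/2$, and define
$$\nu(D)=(2/\varepsilon)^n\sum_{j\in\mathcal J}2^{jn}|D\cap E_j|.$$
Since $s\ge n$,
$$\nu(\Omega)\le(2/\varepsilon)^s\sum_j\big(2^j|E_j|^{1/n}\big)^s\le C\varepsilon^{-s}\|b\|_{n,s}^s.$$
If $\nu(D)\le1$, then $2^j|D\cap E_j|^{1/n}\le\varepsilon/2$ for every $j\in\mathbb Z$. Thus $\|b\chi_D\|_{n,\infty}\le\varepsilon$, and so
\begin{equation}\label{small}
(b\chi_D)^*(t)\le t^{-1/n}\beta(t).
\end{equation}
By Step 2 there are levels $M=m_0\ge m_1\ge\dots\ge m_N=0$, with $N\le1+\nu(\Omega)$, such that the sets
$$D_i=(\U_{m_i}\setminus\U_{m_{i-1}})\cap\{g>0\}$$
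satisfy $\nu(D_i)\le1$. Write $y_i=y(m_i)$, so that $y_0=1$. On $D_i$ we have $|Du|=|Dv_{m_i}|$. The Hardy--Littlewood inequality, together with \eqref{gradm}, \eqref{small} and \eqref{gauge}, therefore gives
$$\int_{E\cap D_i}|b|^\kappa|Du|^\kappa\le(C_1y_i)^\kappa\int_0^{|E|}\beta^\kappa w\,\frac{dt}t\le(y_i/2)^\kappa\,w(|E|)$$
for every set $E$ of finite positive measure. By the triangle inequality, $y_i\le y_{i-1}+1+y_i/2$. Hence $y_i\le4y_{i-1}$, and $y(0)\le4^N$.

Finally, for $x\in\Omega$, the potential estimate \cite[Lemma 7.16]{GT}, with \eqref{L1} and \eqref{gradm}, yields
$$u(x)\le-v_0(x)\le(|v_0|)_{B_1}+C\int_{B_1}\frac{|Dv_0(x')|}{|x-x'|^{n-1}}\,dx'\le C4^N\int_0^1t^{1/n}W(t)\,\frac{dt}t,$$
where we used that $W$ is decreasing. This is \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions are invariant under translation and dilation, so we may assume that $\diam\Omega=1$ and $\Omega\subset B_1$. By H\"older's inequality we may also assume that $q\le q_0$. Suppose first that $u$ and $f$ are as in Proposition \ref{key}. Adding a small constant to $f$, we can take $f\not\equiv0$.

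In case (i), choose
$$w(t)=\|f\|_q^\kappa\,t^{1-\kappa/q},\qquad\Lambda\varepsilon^\kappa=1-\kappa/q.$$
Then $w$ is a gauge satisfying \eqref{gauge}. Since $q>n/2$, the integral in \eqref{keyest} equals $C\|f\|_q$. Thus $\sup u\le Ce^{C\Theta}\|f\|_q$.

In case (ii), choose
$$w(t)=\|f\|_\kappa^\kappa\exp\Big(\Lambda\int_0^t\beta^\kappa\,\frac{d\tau}\tau\Big),\qquad\Lambda\varepsilon^\kappa=\theta.$$
Then $tw'=\Lambda\beta^\kappa w\le\theta w$, so $w$ is a gauge and \eqref{gauge} holds. Moreover $w\le\|f\|_\kappa^\kappa\exp(\Lambda\|b\|_{n,\kappa}^\kappa)$. Since $\kappa>n/2$, the estimate \eqref{keyest} with $s=n$ gives $\sup u\le Ce^{C\Theta}\|f\|_\kappa$.

If $\kappa<n/2$, let $q_1=\frac12(\kappa+n/2)$ and $\Lambda\varepsilon^\kappa=\theta_1:=1-\kappa/q_1$. Choose
$$w(t)=\frac t{\theta_1}\Big(\int_0^\infty\min\big\{(\tau/t)^{1/q_1},(\tau/t)^{1/q_0}\big\}f^*(\tau)\,\frac{d\tau}\tau\Big)^\kappa.$$
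Here $t^{-\theta}w$ is non-increasing and $t^{-\theta_1}w$ is non-decreasing. Thus $w$ is a gauge and $\theta_1\int_0^tw\,d\tau/\tau\le w(t)$. As $f^*(t)^\kappa\le\theta_1w(t)/t$, both conditions in \eqref{gauge} follow. Since $q_1<n/2<q_0$, Fubini's theorem bounds the integral in \eqref{keyest} by $C\|f\|_{n/2,1}$. Thus $\sup u\le Ce^{C\Theta}\|f\|_{n/2,1}$.

Now let $u\in W^{2,q}_{loc}(\Omega)\cap C^0(\bar\Omega)$ and $f=(Lu)^-$, so that $F^+(-D^2u)\le f+|b||Du|$ a.e. Subtract from $u$ any constant greater than $\sup_{\partial\Omega}u$, and choose an open set $\Omega'\Subset\Omega$ with $u<0$ on $\bar\Omega\setminus\Omega'$. There are mollifications $u_j$ converging to $u$ uniformly on $\bar\Omega'$, whose first and second derivatives converge a.e.\ and are dominated by a function in $L^q(\Omega')$. Put
$$f_j=\big(G(-D^2u_j)-|b||Du_j|\big)^+\le C|D^2u_j|.$$
Since $G\le F^+$ and $F^+$ is upper semicontinuous, $\limsup f_j\le f$ a.e. Hence $(f_j-f)^+\to0$ in $L^q(\Omega')$, and so also in $L^{n/2,1}(\Omega')$. Applying the preceding estimates to $u_j$ and $f_j$ in $\Omega'$ and letting $j\to\infty$, we obtain \eqref{main} and \eqref{main2}.
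\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
After division of $L$ by $\rho_k^*(\A)$, the principal coefficients lie in the invariant class $\K=\{A>0\mid\rho_k^*(A)\ge1\}$. By \eqref{dual}, $F\ge n\rho_k$ on $\Gamma_k$. It suffices to verify \eqref{P} with $\kappa=k$, which we do by comparison with a Hessian equation, as in \cite{KT}.

Given $z$, let $g_0=\rho_k(-D^2z)$ where $-D^2z\in\Gamma_k$, and $g_0=0$ elsewhere. This function is continuous, and $ng_0\le F^+(-D^2z)$. Let $g_1>g_0$ be smooth on $\bar B_1$. By \cite{CNS} there is $\varphi\in C^\infty(\bar B_1)$ with
$$D^2\varphi\in\Gamma_k,\quad\rho_k(D^2\varphi)=g_1\ \text{ in }B_1,\qquad\varphi=0\ \text{ on }\partial B_1.$$
At an interior maximum of $z+\varphi$ we would have $-D^2z\ge D^2\varphi$, and so $g_0\ge g_1$. Hence $z^+\le-\varphi$. The divergence structure of $S_k$, \cite{R}, gives $\int_{B_1}g_1^k=\frac1n\int_{\partial B_1}\varphi_\nu^k$, where $\varphi_\nu\ge0$ is the outer normal derivative. Therefore
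$$\int_{B_1}z^+\le-\int_{B_1}\varphi=\int_{B_1}\frac{1-|x|^2}{2n}\,\Delta\varphi\le\frac1{2n}\int_{\partial B_1}\varphi_\nu\le C\|g_1\|_k.$$
Letting $g_1\to g_0$ uniformly, we obtain \eqref{P}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It is enough to work in the setting of Theorem \ref{T2}. Taking $z=1-|x|^2$ in \eqref{P} shows that the trace has a positive lower bound on $\K$. Dilate so that $\|\mathcal T\|_q=1$. Then $|\Omega|\le C$, and by H\"older's inequality we may assume that $q<n$ and $\|\mathcal T\|_q\le C$. It follows that $\|b\|_q\le C\|b\|_{n,\infty}\le C(1+\Theta)$.

We may suppose that $\sup_{\partial\Omega}u=0$ and $M=\sup_\Omega u>0$. For $y\in\Omega$ and $\rho\ge1$, the function $\tilde u=u-M|x-y|^2/\rho^2$ is non-positive on the boundary of $\Omega\cap B_\rho(y)$. In this set $(L\tilde u)^-\le f+2M(\mathcal T+|b|)/\rho$. By \eqref{main},
$$u(y)\le Ce^{C\Theta}\big(\rho^{2-n/q}\|f\|_q+\rho^{1-n/q}M\big).$$
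Since $q<n$, we can choose $\rho$ so that $Ce^{C\Theta}\rho^{1-n/q}=1/2$. Taking the supremum over $y$ completes the proof.
\end{proof}

\section{Proof of Theorem 1.3}

The sufficiency in (a) follows from Theorem \ref{T1} and the inclusions between Lorentz spaces. The Laplacian shows that $q>n/2$ is necessary. The remaining assertions come from one family of radial examples.

Let $\ell\ge1$ and $\beta>0$, with $\beta^k\le1+k/n$. Put
$$\delta=e^{-\ell},\qquad a=1-\frac nk(1-\beta^k)\le2.$$
Define a radial function $u\in C^{1,1}(\bar B_1)$, vanishing on $\partial B_1$, by
$$-u'(r)=\delta^{a-1}r\quad(r\le\delta),\qquad-u'(r)=r^a\quad(\delta\le r\le1).$$
Then $u(0)\ge\int_{1/2}^1r^2\,dr>1/4$. In $B_\delta$ the matrix $X=-D^2u$ equals $\delta^{a-1}I$. In the annulus it has eigenvalues $r^{a-1}(a,1,\dots,1)$, so that
$$S_j(X)=\binom nj r^{j(a-1)}\Big(1-\frac jk(1-\beta^k)\Big).$$
Thus $X\in\Gamma_k$, with $\rho_k(X)=\beta r^{a-1}$ in the annulus.

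Take $\A=nD\rho_k(X)$, which is positive definite. By the concavity and homogeneity of $\rho_k$, we have $\A\cdot Y\ge n\rho_k(Y)$ for $Y\in\Gamma_k$, with equality at $Y=X$. Hence $\rho_k^*(\A)=1$. Take $b=-n\beta x/|x|^2$ in the annulus and $b=0$ in $B_\delta$. Then $Lu=-n\delta^{a-1}\chi_{B_\delta}$ and $b^*(t)\le C\beta\min\{\delta^{-1},t^{-1/n}\}$. Consequently
\begin{equation}\label{example}
\|f\|_q=C\exp\Big\{-n\ell\Big(\frac{\beta^k}k+\frac1q-\frac1k\Big)\Big\},\qquad\|b\|_{n,s}\le C\beta\ell^{1/s},
\end{equation}
with constants independent of $\beta$ and $\ell$.

If $q=k<s$, fix $s'\in(k,s)$ and let $\beta=\ell^{-1/s'}$, $\ell\to\infty$. Both quantities in \eqref{example} tend to zero, which proves (b). If $q<k$, the same happens for every $s$ with $\beta=\ell^{-2}$, so that $q\ge k$ is necessary. Finally, if $\beta^k=1+k/n$, then $\|f\|_q\le Ce^{-\ell}$ and $\|b\|_{n,s}\le C\ell^{1/s}$. For $s<\infty$ this proves (c). For $s=\infty$ it shows that $\mathcal C(T)=\infty$ for large $T$, which completes the proof of (a). \qed

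\section{Local estimates}

Since Theorem \ref{T2} already accommodates the drift, the local estimates follow by known arguments. We state them in the setting of that theorem. They apply to the cones $\Gamma_k^*$ after the normalisation \eqref{normalised}, and then extend Theorem 4.1 and Corollary 4.1 of \cite{T24} to critical drifts.

\begin{Theorem}\label{local}
Under the hypotheses of Theorem \ref{T2}, suppose that $\mathcal T\in L^r(\Omega)$ for some $r>q$, and that $u\le0$ on $\partial\Omega\cap B_R$. Then, for $p>0$ and $0<\sigma<1$,
$$\sup_{\Omega\cap B_{\sigma R}}u\le C\Big\{\Big(R^{-n}\int_{\Omega\cap B_R}(u^+)^p\Big)^{1/p}+R^{2-n/q}\|f\|_{L^q(\Omega\cap B_R)}\Big\},$$
where $C$ depends additionally on $p,r,\sigma,\Theta$ and $R^{-n/r}\|\mathcal T\|_{L^r(\Omega\cap B_R)}$.
\end{Theorem}

\begin{proof}
We use the cut-off from \cite{KT,T24}. By scaling and H\"older's inequality we may assume that $B_R=B_1(0)$, $q<r<n$ and $p\le1$. Put $1/r^*=1/q-1/r$ and $\beta=4r^*/p$, and let
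$$\eta=(1-|x|^2)^\beta,\qquad z=\eta(u^+)^2.$$
As $q>n/2$, we have $z\in W^{2,q}_{loc}(\Omega\cap B_1)$. The Cauchy--Schwarz inequality gives
$$Lz\ge-2\eta u^+f-C(\mathcal T+|b|)\eta^{1-2/\beta}(u^+)^2.$$
Since $z$ vanishes on $\partial(\Omega\cap B_1)$, Theorem \ref{T2} shows that $Z=\sup z$ satisfies
$$Z\le C\big\{Z^{1/2}\|f\|_q+Z^{1-2/\beta}\|\mathcal T+|b|\|_r\|u^+\|_p^{4/\beta}\big\},$$
with norms over $\Omega\cap B_1$. As $\|b\|_r\le C(1+\Theta)$, we conclude that $Z^{1/2}\le C(\|f\|_q+\|u^+\|_p)$.
\end{proof}

\begin{Theorem}\label{harnack}
Let $L$ satisfy the hypotheses of Theorem \ref{T2} in $B_R$, with $s=n$ in case {\rm(i)}, and let $a_0^{-1}I\le\A\le a_0I$. If $0\le u\in W^{2,q}(B_R)$ and $0<\sigma<1$, then
$$\sup_{B_{\sigma R}}u\le C\big\{\inf_{B_{\sigma R}}u+R^{2-n/q}\|Lu\|_{L^q(B_R)}\big\},$$
where $C$ depends additionally on $a_0,\sigma$ and $\Theta$.
\end{Theorem}

\begin{proof}
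We may assume that $R=1$ and $q<n$. By the Sobolev inequality, $L$ is bounded from $W^{2,q}$ to $L^q$, so we may take $u$ smooth on $\bar B_1$. Replacing $\K$ by its convex hull does not change $F$, so we may then mollify the coefficients as well. Let $z$ solve $Lz=Lu$ in $B_1$, with $z=0$ on $\partial B_1$. By Theorem \ref{T2}, $\sup|z|\le C\|Lu\|_q$. The function $u-z+\sup|z|$ is a non-negative solution of the homogeneous equation. For such solutions Safonov \cite{S} proved the Harnack inequality with a constant depending only on $n,a_0,\sigma$ and $\|b\|_n$, and the assertion follows.
\end{proof}

Since $\Theta$ does not increase on passing to smaller balls, the usual iteration yields the corresponding interior H\"older estimate.

\section{Application to the Pucci conjecture}

Let $\K$ be a compact invariant class. Let $P(\K)$ be the infimum of the exponents $q>n/2$ for which
\begin{equation}\label{driftfree}
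\sup_{B_1}z\le C\|(\A\cdot D^2z)^-\|_{L^q(B_1)}
\end{equation}
holds, with one constant, for all measurable $\A$ with values in $\K$ and all $z\in C^\infty(\bar B_1)$ with $z\le0$ on $\partial B_1$. By Fabes and Stroock \cite{FS}, $P(\K)<n$. A drift in $L^n$, however large, leaves this threshold unchanged.

\begin{Theorem}\label{pucci}
Let $|\Omega|<\infty$, $\A(\Omega)\subset\K$, $b\in L^n(\Omega)$ and $q>P(\K)$. If $u\in W^{2,q}_{loc}(\Omega)\cap C^0(\bar\Omega)$ is bounded above, then
$$\sup_\Omega u\le\sup_{\partial\Omega}u+C\exp\big(C\|b\|_n^n\big)\,|\Omega|^{2/n-1/q}\,\|(Lu)^-\|_q,$$
where $C$ depends only on $n,q$ and $\K$. The estimates of Theorems \ref{local} and \ref{harnack} hold for the same exponents.
\end{Theorem}

\begin{proof}
Choose $\kappa$ with $P(\K)<\kappa<\min\{q,n\}$. Then \eqref{driftfree} holds with exponent $\kappa$, and hence so does \eqref{P}. Thus case (i) of Theorem \ref{T2} applies with $s=n$. Since $\mathcal T$ is bounded, Corollary \ref{C1} gives the stated dependence on $|\Omega|$.
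\end{proof}

For the class $\K=\{A\mid\tr A=1,\ A\ge\delta I\}$, $0<\delta\le1/n$, Pucci \cite{P1} conjectured that \eqref{driftfree} holds whenever
\begin{equation}\label{range}
q>\max\big\{n/2,\ n[1-(n-1)\delta]\big\}.
\end{equation}
This was proved for $n=2$ by Astala, Iwaniec and Martin \cite{AIM}, and for integer exponents in \cite{KT,T20}. The general case is proved in the recent preprints of Chen, Trudinger and Wang \cite[Theorem 1.1]{CTW} and of Hung and Wu \cite{HW}. With their result as input, Theorem \ref{pucci} extends the conjecture to operators with $b\in L^n$ throughout the range \eqref{range}. This replaces the conditions $b\in L^{2q}$ of \cite{CTW} and, for integer exponents, $b\in L^p$, $p>n$, of \cite{T24}. In the same way, Theorem \ref{pucci} applies to the class $\{\lambda I\le A\le\Lambda I\}$, whose threshold is computed in \cite[Theorem 1.2]{CTW}. These preprints are used only to identify $P(\K)$.

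\end{document}
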